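\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{\Large A Short Proof of the Binner--Rattan Theorem on the Smallest Part and Missing Parts of Integer Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L\geq 3$ and $s+1\leq k\leq L+s$. Settling conjectures of Berkovich and Uncu, Binner and Rattan (Ann.\ Comb.\ 25 (2021) 697--728) proved that, among the partitions of $N$ with parts in $\{s,\ldots,L+s\}$, those that contain $s$ and avoid $k$ outnumber those that avoid $s$, once $N$ exceeds an explicit bound depending only on $s$. We give a short proof of this theorem, and of its extension to all $k\geq s+1$, with the bound $16(s+3)^6$ and no division into cases. The main tool is a lower bound for the mean square of the number of ones in a partition. A separate refinement shows that the least valid bound has order $s^4$.
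\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{partition} $\pi$ of an integer $n\geq0$ is a finite multiset of positive integers, called \emph{parts}, with sum $|\pi|=n$. The \emph{frequency} $f_m(\pi)$ counts the parts of $\pi$ equal to $m$, so that $|\pi|=\sum_m mf_m(\pi)$. For a set $A$ of positive integers, let $\PP_A(n)$ be the set of partitions of $n$ with all parts in $A$, and let $p_A(n)=|\PP_A(n)|$. In particular, $p_A(0)=1$, and $p_A(n)=0$ for $n<0$. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$.

This article concerns the following objects, where $L$, $s$ and $k\geq s+1$ are positive integers:
\begin{itemize}
\item $I_{L,s,k}$, for $k\leq L+s$, consists of the partitions with parts in $\{s,\ldots,L+s\}$ that have $f_s\geq1$ and $f_k=0$;
\item $D_{L,s}$ consists of the nonempty partitions with parts in $\{s+1,\ldots,L+s\}$;
\item $H_{L,s,k}(q)$ is the series
\[
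H_{L,s,k}(q)=\frac{q^s(1-q^k)}{(q^s;q)_{L+1}}-\left(\frac{1}{(q^{s+1};q)_L}-1\right).
\]
\end{itemize}
For $k\leq L+s$, the two terms of $H_{L,s,k}(q)$ are the generating series of $I_{L,s,k}$ and $D_{L,s}$.

Berkovich and Uncu \cite[Conjectures 3.2, 3.3 and 7.1]{BU} conjectured that, for $L\geq3$, the coefficients of $H_{L,s,k}(q)$ are eventually positive, and that for $k=L+s-1$ and $k=L$ they are nonnegative from a point depending only on $s$. Binner and Rattan \cite[Theorems 3 and 5]{BR} proved a common strengthening: for all $L\geq3$ and $k\geq s+1$, the coefficient of $q^N$ is positive when $N\geq\Gamma(s)$. Their explicit constant satisfies $\Gamma(s)>P^{P^2-1}$, where $P=(s+1)(s+2)\cdots(4s+2)$. Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $L\geq3$, $s\geq1$ and $k\geq s+1$ be integers, and let $N\geq16(s+3)^6$. Then the coefficient of $q^N$ in $H_{L,s,k}(q)$ is positive. In particular, if $k\leq L+s$, then
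\[
|\{\pi\in I_{L,s,k}:|\pi|=N\}|>|\{\pi\in D_{L,s}:|\pi|=N\}|.
\]
\end{theorem}

Since $\Gamma(s)>(s+3)^8\geq16(s+3)^6$, this contains both theorems of Binner and Rattan. We prove the case $k=s+1$ in Section \ref{sec:first} and deduce the general case in Section \ref{sec:general}.

The problem of finding minimal bounds is left open in \cite{BR}. Let $M(s)$ be the least positive integer that can replace $16(s+3)^6$ in Theorem \ref{thm:main}. In Section \ref{sec:order}, which is not needed for Theorem \ref{thm:main}, we determine its order of growth.

\begin{theorem}\label{thm:order}
We have $M(s)\leq80(s+3)^4$ for every $s$, and $M(s)\geq s^4/30$ for all sufficiently large $s$.
\end{theorem}

We use two lemmas. The first holds for an arbitrary set of parts containing $1$, and this is what makes our bounds independent of $L$.

\begin{lemma}\label{lem:ones}
If $A$ is a set of positive integers containing $1$, and $N\geq0$, then
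\[
\sum_{\pi\in\PP_A(N)}f_1(\pi)^2\geq N\,p_A(N).
\]
\end{lemma}

\begin{proof}
Let $m\in A$ and $t\geq1$. Exactly $p_A(N-tm)$ members of $\PP_A(N)$ have $f_m\geq t$, as we see by deleting $t$ parts equal to $m$. Exactly as many have $f_1\geq tm$, as we see by deleting $tm$ ones. Summing over $t$ gives $\sum_\pi f_m(\pi)=\sum_\pi\lfloor f_1(\pi)/m\rfloor$, where $\pi$ runs over $\PP_A(N)$. Hence
\begin{equation}\label{eq:count}
N\,p_A(N)=\sum_{\pi}\sum_{m\in A}mf_m(\pi)=\sum_{\pi}\sum_{m\in A}m\left\lfloor\frac{f_1(\pi)}{m}\right\rfloor.
\end{equation}
The last inner sum has at most $f_1(\pi)$ nonzero terms, and each is at most $f_1(\pi)$.
\end{proof}

The second lemma is a special case of a classical estimate for partitions into two coprime part sizes; see \cite{Tri}. From now on, $c=(s+2)(s+3)$ and $v(m)=p_{\{s+2,s+3\}}(m)$.

\begin{lemma}\label{lem:two}
We have $v(m)\geq m/c-1$ for every integer $m$, and $v(m)\leq m/c+1$ for $m\geq0$.
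\end{lemma}

\begin{proof}
For $m<0$ we have $v(m)=0$. For $m\geq0$, a partition of $m$ into $j$ parts from $\{s+2,s+3\}$ exists precisely when $j(s+2)\leq m\leq j(s+3)$, and it is then unique. So $v(m)$ counts the integers in the interval $[\frac{m}{s+3},\frac{m}{s+2}]$, whose length is $m/c$.
\end{proof}

\subsection{Earlier Proofs}

The proofs known to us all obtain uniformity in $L$ by constructing an injection from $D_{L,s}$ to $I_{L,s,k}$ case by case.
\begin{itemize}
\item Zang and Zeng \cite{ZZ} proved the three conjectures independently of \cite{BR}. For $\max(s+1,L)\leq k\leq L+s$, they obtain a bound depending only on $s$. They combine five injections when $L\geq2s^3+5s^2+1$, and apply the asymptotic formula of Frobenius and Schur to each smaller $L$, so their bound is not explicit.
\item Binner and Rattan \cite{BR} construct different injections, each with several subcases, in three ranges of $(L,k)$. An induction then extends the result to $k>L+s$.
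\item Binner, Gupta and Upreti \cite{BGU} allow several missing parts, using an injection with eight cases. For one missing part, their result gives the non-strict inequality for $L\geq4$ and $k\leq L+s$, with a bound of order $s^{15}$.
\end{itemize}
Our proof gives no explicit injection. Instead, we write the coefficient of $q^N$ for general $L$ as a sum of coefficients for $L=3$. These are bounded below by a quadratic polynomial, and Lemma \ref{lem:ones} shows that the sum is positive.

Several ingredients come from earlier work. The double count in \eqref{eq:count} is a form of the one behind the recurrence used by Erd\H{o}s \cite{Erd}, and it is also familiar from the Stanley--Elder theorem. The two-part estimate was applied to $H_{L,s,L}(q)$ in \cite{BR2}. In Section \ref{sec:general}, the formula for $p(n)-p(n-1)$ is taken from \cite[Section 3]{ZZ}, and shifting $k$ by multiples of $s$ is the idea of \cite[Lemma 14]{BR}. Everything needed for Theorem \ref{thm:main} is proved here.

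\section{The case when the missing part $k$ is $s+1$}\label{sec:first}

Fix $s\geq1$ and $L\geq3$, and let $h_k(N)$ be the coefficient of $q^N$ in $H_{L,s,k}(q)-1$. Define $a(n)$ by
\[
\sum_{n\geq0}a(n)q^n=\left(\frac{q^s}{1-q^s}-\frac{1}{1-q^{s+1}}\right)\frac{1}{(1-q^{s+2})(1-q^{s+3})}.
\]
This series is $H_{3,s,s+1}(q)-1$, and for general $L$ we have
\begin{equation}\label{eq:factor}
H_{L,s,s+1}(q)-1=\frac{1}{(q^{s+4};q)_{L-3}}\sum_{n\geq0}a(n)q^n.
\end{equation}
Put $B=16(s+1)^2(s+3)^4$.

\begin{lemma}\label{lem:base}
For every $n\geq0$, we have $4c(s+1)^2a(n)>n^2-B$.
\end{lemma}

\begin{proof}
Expanding the two geometric series gives
\[
a(n)=\sum_{i\geq0}\bigl(v(n-s-is)-v(n-i(s+1))\bigr).
\]
Let $t=\lfloor n/(s+1)\rfloor+1$. For $i\geq t$ the summand is nonnegative, because $n-i(s+1)<0$. For $i<t$ it is at least $(i-s)/c-2$, by Lemma \ref{lem:two}. With $K=4c+2s+1$, it follows that
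\[
a(n)\geq\sum_{i=0}^{t-1}\left(\frac{i-s}{c}-2\right)=\frac{t(t-K)}{2c}\geq\frac{t^2-K^2}{4c},
\]
where the last step is $(t-K)^2\geq0$. Since $(s+1)t>n$ and $K<4(s+3)^2$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:first}
If $N\geq B$, then $h_{s+1}(N)>0$.
\end{theorem}

\begin{proof}
Let $R=\{s+4,\ldots,L+s\}$, which is empty if $L=3$, and let $A=\{1\}\cup R$. Exactly $p_R(N-j)$ members of $\PP_A(N)$ have $j$ ones. So \eqref{eq:factor} gives
\[
h_{s+1}(N)=\sum_{j=0}^Na(j)\,p_R(N-j)=\sum_{\pi\in\PP_A(N)}a(f_1(\pi)).
\]
The set $\PP_A(N)$ is nonempty because $1\in A$. By Lemmas \ref{lem:base} and \ref{lem:ones},
\begin{equation}\label{eq:key}
4c(s+1)^2h_{s+1}(N)>\sum_{\pi\in\PP_A(N)}\bigl(f_1(\pi)^2-B\bigr)\geq(N-B)\,p_A(N).
\end{equation}
The right side is nonnegative for $N\geq B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:general}

Let $p(n)$ count the partitions of $n$ with parts in $\{s,\ldots,L+s\}$. Among them,
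\begin{itemize}
\item $x(n)=p(n)-p(n-s-1)$ have no part $s+1$;
\item $y(n)=p(n)-p(n-s)$ have no part $s$.
\end{itemize}
By the definition of $H_{L,s,k}(q)$,
\begin{equation}\label{eq:hk}
h_k(N)=p(N-s)-p(N-s-k)-y(N),\qquad h_{s+1}(N)=x(N-s)-y(N).
\end{equation}

\begin{lemma}\label{lem:reduce}
Suppose that $h_{s+1}(N)>0$ for all $N\geq M$. Then $h_k(N)>0$ for all $k\geq s+1$ and all $N\geq M+2s$.
\end{lemma}

\begin{proof}
Adding a part $s+1$ shows that $y(n-1)\leq y(n+s)$. Thus, for $n\geq M-s$,
\[
p(n)-p(n-1)=x(n)-y(n-1)\geq x(n)-y(n+s)=h_{s+1}(n+s)>0.
\]
Now let $N\geq M+2s$, and choose $m\equiv N-s-k\pmod s$ with $N-3s\leq m\leq N-2s-1$. Since $N-s-k\leq N-2s-1$, we have $N-s-k\leq m$, and adding parts $s$ shows that $p(N-s-k)\leq p(m)$. Since $m\geq M-s$, the displayed inequality gives $p(m)\leq p(N-2s-1)$. Hence $h_k(N)\geq h_{s+1}(N)>0$ by \eqref{eq:hk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
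Combine Theorem \ref{thm:first} and Lemma \ref{lem:reduce}, noting that $B+2s\leq16(s+3)^6$.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\subsection{The upper bound}

By Lemma \ref{lem:reduce}, it suffices to prove that $h_{s+1}(N)>0$ for $N\geq80(s+1)^2(s+3)^2$. We keep the sets $R$ and $A$ from the proof of Theorem \ref{thm:first}.

\medskip
Case 1: Suppose $L\leq s+2$. Then $|A|=L-2\leq s$, so the last inner sum in \eqref{eq:count} is at most $sf_1(\pi)$. The mean of $f_1$ over $\PP_A(N)$ is therefore at least $N/s$, and the mean of $f_1^2$ is at least $N^2/s^2$. The first inequality in \eqref{eq:key} now gives $h_{s+1}(N)>0$ for $N\geq s\sqrt B=4s(s+1)(s+3)^2$.

\medskip
Case 2: Suppose $L\geq s+3$. Let $u(m)$ count the partitions of $m$ with parts in $\{s+2,\ldots,L+s\}$, and let $U(n)=\sum_{m\leq n}u(m)$. Every integer $d\geq s+2$ is a sum of members of $\{s+2,\ldots,2s+3\}$, so $u(m)\leq u(m+d)$ for all integers $m$. Hence
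\begin{align*}
s\,x(N-s)&=s\sum_{i\geq1}u(N-is)\geq\sum_{i\geq1}\sum_{d=s+2}^{2s+1}u(N-is-d)=U(N-2s-2),\\
(s+1)\,y(N)&=(s+1)\sum_{i\geq0}u(N-i(s+1))\\
&\leq\sum_{i\geq0}\sum_{d=s+2}^{2s+2}u(N-i(s+1)+d)=U(N+2s+2).
\end{align*}
Put $n=N+2s+2$, $w=4(s+1)$ and $V(j)=\sum_{m\leq j}v(m)$. As $U$ is the convolution of $V$ and $p_R$, we obtain
\[
s(s+1)h_{s+1}(N)\geq(s+1)U(n-w)-sU(n)=\sum_{\pi\in\PP_A(n)}b(f_1(\pi)),
\]
where $b(j)=V(j)-(s+1)\bigl(V(j)-V(j-w)\bigr)$.

For $j\geq0$, the number $V(j)$ counts the lattice points in the triangle given by $\alpha,\beta\geq0$ and $(s+2)\alpha+(s+3)\beta\leq j$. The unit squares with these points as lower left corners cover the triangle, so $V(j)\geq j^2/(2c)$. Lemma \ref{lem:two} gives $V(j)-V(j-w)\leq w(j/c+1)$. Using $16(s+1)^2j\leq j^2+64(s+1)^4$ and $(s+1)^2<c$, we find
\[
4c\,b(j)\geq2j^2-16(s+1)^2(j+c)>j^2-80(s+1)^2c.
\]
By Lemma \ref{lem:ones}, it follows that $h_{s+1}(N)>0$ when $n\geq80(s+1)^2c$. This holds in our range of $N$, because $n>N$ and $c<(s+3)^2$. \qed

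\subsection{The lower bound}

For $L\geq\max(N,3)$, the number $h_{s+1}(N)$ does not depend on $L$; call it $h(N)$. Then $h(N)>0$ for $N\geq M(s)$. For $0<q<1$, we have
\[
\sum_{N\geq0}h(N)q^N=(2q^s-1-q^{2s+1})F(q),\qquad F(q)=\prod_{m\geq s}\frac{1}{1-q^m}.
\]
Take $q=e^{-z}$ with $z=2/s^2$. Then
\[
2q^s-1-q^{2s+1}=q^{2s}\bigl((1-q)-(q^{-s}-1)^2\bigr)\leq q^{2s}(z-s^2z^2)=-zq^{2s},
\]
while $\log F(q)\geq\sum_{m\geq s}q^m\geq q^s/z$. Since $q^s\to1$ as $s\to\infty$, this gives
\[
-\sum_{N<M(s)}h(N)q^N\geq-\sum_{N\geq0}h(N)q^N\geq zq^{2s}\exp(q^s/z)=\exp\bigl((\tfrac12+o(1))s^2\bigr).
\]
By \eqref{eq:hk}, the number $-h(N)$ is at most the number of partitions of $N$ with no ones. Padding such partitions with ones shows that the left side above is at most the number of partitions of $M(s)$. A positive integer $n$ has fewer than $\exp(\pi\sqrt{2n/3})$ partitions \cite[Theorem 14.5]{Apo}. Therefore
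\[
M(s)\geq\left(\frac{3}{8\pi^2}+o(1)\right)s^4,
\]
and $3/(8\pi^2)>1/30$. \qed

\begin{thebibliography}{9}

\bibitem{Apo} T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, New York, 1976.

\bibitem{BU} A. Berkovich and A. K. Uncu, Some elementary partition inequalities and their implications, \emph{Ann. Comb.} 23 (2019), 263--284.

\bibitem{BGU} D. S. Binner, N. Gupta and M. Upreti, Berkovich--Uncu type partition inequalities concerning impermissible sets and perfect power frequencies, arXiv:2205.06033.

\bibitem{BR} D. S. Binner and A. Rattan, On conjectures concerning the smallest part and missing parts of integer partitions, \emph{Ann. Comb.} 25 (2021), 697--728.

\bibitem{BR2} D. S. Binner and A. Rattan, A comparison of integer partitions based on smallest part, \emph{Electron. J. Combin.} 31(1) (2024), P1.13.

\bibitem{Erd} P. Erd\H{o}s, On an elementary proof of some asymptotic formulas in the theory of partitions, \emph{Ann. of Math.} (2) 43 (1942), 437--450.

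\bibitem{Tri} A. Tripathi, The number of solutions to $ax+by=n$, \emph{Fibonacci Quart.} 38 (2000), 290--293.

\bibitem{ZZ} W. J. T. Zang and J. Zeng, Gap between the largest and smallest parts of partitions and Berkovich and Uncu's conjectures, arXiv:2004.12871.

\end{thebibliography}

\end{document}
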